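\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\stC}{\underline{\mathscr{C}}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
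\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Coh}{H}
\newcommand{\stHom}{\operatorname{\underline{Hom}}}

\begin{document}

\title[Graded finite tensor categories of complexity one]
{Graded finite tensor categories of complexity one: a trace criterion and the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E40, 16T05, 18G80, 18M05}
\keywords{finite tensor categories; periodic objects; thick ideals; Larson--Radford theorem}

\begin{abstract}
We prove the spectrum conjecture of Nakano, Vashaw and Yakimov for all positively graded finite tensor categories of complexity one in characteristic zero, with no braiding or pivotal structure assumed. We also characterize these categories by a single trace. In particular, a finite dimensional graded Hopf algebra $H$ with $H_0$ semisimple has complexity one if and only if $\sum_i i \Tr(\mathsf{S}^2|_{H_i}) \neq 0$, where $\mathsf{S}$ is the antipode. Consequently, $H$ has complexity one if and only if its dual does.
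\end{abstract}

\maketitle

\section{Introduction}

The stable category of a finite tensor category $\C$ is both monoidal and triangulated, and so it has a spectrum of prime thick ideals. Nakano, Vashaw and Yakimov \cite{NVY} conjectured that this space can always be computed from the cohomology ring of $\C$. The spectrum is known for finite group schemes and for several families of noncocommutative Hopf algebras; see \cite{NVY,NPe} and the references there. In the noncocommutative cases, the arguments draw on a detailed knowledge of the algebras involved.

A second problem concerns the rate of growth of cohomology, that is, the complexity. By the theorem of Larson and Radford \cite{LR1,LR2}, a finite dimensional Hopf algebra $H$ in characteristic zero has complexity zero if and only if $\Tr(\mathsf{S}^2) \neq 0$, and hence if and only if $H^*$ has complexity zero. Can positive complexity also be read off from the antipode, and do $H$ and $H^*$ always have the same complexity? The behavior of cohomology under duality was studied by Negron and Plavnik \cite{NPl}.

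We solve both problems in complexity one for \emph{positively graded} categories. These are the categories of modules over connected graded Hopf algebras in the center of a fusion category, and they include the module categories of all finite dimensional graded Hopf algebras that are semisimple in degree zero. To such a category we attach a polynomial $b(t)$, a graded version of $\Tr(\mathsf{S}^2)$. Our first main result (Theorem \ref{thm:criterion}) says that the complexity is one precisely when $b'(1) \neq 0$. No finiteness condition on cohomology is assumed. For graded Hopf algebras, it follows that having complexity one is a self-dual property (Corollary \ref{cor:hopf}). Our second main result (Theorem \ref{thm:ideals}) says that the stable category then has no nontrivial thick ideals, and this gives the conjecture of Nakano, Vashaw and Yakimov (Corollary \ref{cor:NVY}). We do not settle either problem in higher complexity, nor for categories without a grading.

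Both results come from one construction. The canonical algebra of $\C \bt \C$, introduced by Etingof, Nikshych and Ostrik \cite{ENO2}, has trace zero unless $\C$ is semisimple. The grading moves it in a family over the projective line, and the sections of this family form an object $\Delta$ whose trace is a nonzero multiple of $b'(1)$. We then use the familiar fact, see Benson and Carlson \cite{BC}, that the unit object is a summand of $\Delta \ot \Delta^*$ when the trace is nonzero.

Generators and relations play no role in the proofs, and neither does a classification of the indecomposable objects. The examples in the last section show that the categories we treat can be of wild representation type.

\section{Preliminaries}\label{sec:prelim}

For tensor categories we use the conventions of \cite{EGNO}. Thus $X^*$ and ${}^*X$ are the left and right duals of $X$, and
$$\Hom(X \ot Y, \unit) \simeq \Hom(X, Y^*) \simeq \Hom(Y, {}^*X).$$

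\begin{notation}
Throughout, $k$ is an algebraically closed field of characteristic zero, $\F$ is a fusion category over $k$, and $B = B_0 \oplus \cdots \oplus B_d$ is a graded Hopf algebra in the Drinfeld center of $\F$, with $B_0 = \unit$, $B_d \neq 0$ and $d \ge 1$. We write $\C$ for the finite tensor category of left $B$-modules in $\F$, and put $\D = \C \bt \C$.
\end{notation}

\begin{remark}\label{rem:basic}
(1) The semisimple objects of $\C$ are those with trivial action, and we identify them with the objects of $\F$. The regular module $P = B$ is the projective cover of $\unit$, so $\unit$ is not projective. The object $I = {}^*P$ is the injective hull of $\unit$. For $U \in \F$, the projective cover of $U$ is $P \ot U$ and the injective hull is $U \ot I$. Projective and injective objects coincide, and they form a two-sided ideal.

(2) For a graded module $X$, we denote by $X(a)$ the module obtained by raising all degrees by $a$. Objects of $\F$ are placed in degree zero. The module $I$ lives in degrees $-d, \dots, 0$, and its socle is $I_0 = \unit$.

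(3) For $\lambda \in k$, multiplication by $\lambda^j$ on $B_j$ is a Hopf algebra endomorphism of $B$. Twisting by it is a tensor functor $X \mapsto X^{\lambda}$ that does not change underlying objects. It is an equivalence if $\lambda \neq 0$, and $(X^{\lambda})^{\mu} = X^{\lambda\mu}$.

(4) An object of $\D$ is an object of $\F \bt \F$ with two commuting actions of $B$. It makes sense for such an object to be graded (by total degree) or bigraded. For $M \in \D$, the symbol $M^{\lambda}$ means that the \emph{first} action is twisted.

(5) The category $\C$ is equivalent to the category of finite dimensional modules over the graded selfinjective algebra $\Lambda = \End( \bigoplus_S P \ot S)$. Here and below, $S$ runs over the simple objects. The category $\Ind \C$ corresponds to all $\Lambda$-modules, and the tensor product extends to it.
\end{remark}

The \emph{complexity} of $\C$ is the polynomial rate of growth of the minimal projective resolution of $\unit$. It equals one if and only if the terms of this resolution have bounded length. We call $\unit$ \emph{periodic} if $\Omega^n(\unit) \simeq \unit$ for some $n \ge 1$.

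Let $\stC$ be the stable category. A \emph{thick ideal} of $\stC$ is a thick subcategory closed under tensoring on both sides with arbitrary objects. A proper thick ideal is \emph{prime} if, whenever it contains the tensor product of two thick ideals, it contains one of them. The primes form the space $\Spc \stC$. The \emph{categorical center} $\mathrm{C}^{\bullet}$ is the subalgebra of $\Coh^*(\C) = \Ext^*_{\C}(\unit,\unit)$ spanned by the homogeneous elements $\eta$ such that $\eta \ot S = S \ot \eta$ for all simple $S$. To a prime $\mathscr{P}$ one assigns the ideal $\rho(\mathscr{P})$ of $\mathrm{C}^{\bullet}$ generated by the homogeneous elements whose cones do not lie in $\mathscr{P}$. The conjecture from \cite{NVY} reads as follows.

\begin{conjecture}
For every finite tensor category, $\rho$ is a homeomorphism from $\Spc \stC$ onto $\Proj \mathrm{C}^{\bullet}$.
\end{conjecture}

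Next we recall traces. The trace $\Tr(a) \in k$ of a morphism $a \colon X \to X^{**}$ is the composite
$$\unit \xrightarrow{\mathrm{coev}} X \ot X^* \xrightarrow{a \ot 1} X^{**} \ot X^* \xrightarrow{\mathrm{ev}} \unit .$$
If it is nonzero, then $\unit$ is a direct summand of $X \ot X^*$. Traces are multiplicative on tensor products and additive on exact sequences \cite[Section 4.7]{EGNO}. For a simple object $S \in \F$ and an isomorphism $a \colon S \to S^{**}$, the number $|S|^2 = \Tr(a) \Tr((a^{-1})^*)$ is independent of $a$. By \cite[Theorem 2.3]{ENO1},
$$\dim \F = \sum_S |S|^2 \neq 0 .$$
If $X$ is graded and $a$ is homogeneous of degree zero, with components $a_i \colon X_i \to X_i^{**}$, then we put
$$\Tr_t(a) = \sum_i \Tr(a_{-i}) \, t^i \in k[t,t^{-1}].$$

Both $I$ and $I^{**}$ are graded injective hulls of $\unit$. Hence there is a graded isomorphism $\beta \colon I \to I^{**}$ which is the identity in degree zero. It is unique by Lemma \ref{lem:free}(1) below.

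\begin{definition}
The \emph{trace polynomial} of $\C$ is $b(t) = \Tr_t(\beta) \in k[t]$.
\end{definition}

Note that $b(1) = 0$, since $\unit$ is not a summand of the projective object $I \ot I^*$.

\begin{lemma}\label{lem:free}
\emph{(1)} If $U \in \F$, then every graded morphism $a \colon U \ot I \to (U \ot I)^{**}$ equals $a_0 \ot \beta$. In particular, $\Tr_t(a) = \Tr(a_0) \, b(t)$.

\emph{(2)} If $J$ is a graded injective module and $a \colon J \to J^{**}$ is a graded morphism, then $b(t)$ divides $\Tr_t(a)$ in $k[t,t^{-1}]$.
\end{lemma}

\begin{proof}
The image of $a - a_0 \ot \beta$ is a graded submodule that vanishes in degree zero. The socle of the target lies in degree zero, so this image is zero. This proves (1). For (2), write $J = \bigoplus_r (U_r \ot I)(r)$ with $U_r \in \F$. The trace of $a$ is the sum of the traces of its diagonal blocks, and (1) applies to each of them.
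\end{proof}

One half of the trace criterion follows at once.

\begin{proposition}\label{prop:simplezero}
If $\unit$ is periodic, then $b'(1) \neq 0$.
\end{proposition}

\begin{proof}
The minimal graded injective resolution of $\unit$ remains minimal when the grading is forgotten, and its $j$th cosyzygy lives in degrees at most $-j$. Periodicity therefore gives an exact sequence of graded modules
$$0 \to \unit \to J^0 \to \cdots \to J^{n-1} \to \unit(-w) \to 0$$
with $w \ge n \ge 1$, which is the beginning of this resolution. Its double dual is the beginning of another minimal graded injective resolution of $\unit$. So the identity of $\unit$ extends to a graded isomorphism from the sequence to its double dual, which is a nonzero scalar $\gamma$ on the last term. By additivity of traces and Lemma \ref{lem:free}(2), the polynomial $b(t)$ divides $1 \pm \gamma t^w$. The latter has only simple roots, and $b(1) = 0$.
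\end{proof}

\section{The trace criterion}\label{sec:criterion}

Let $L \in \D$ be the object corresponding to the graded right $\Lambda \ot_k \Lambda$-module
$$\Hom_{\C}(Q \ot Q, \unit), \qquad Q = \bigoplus_S P \ot S .$$
Thus there are natural isomorphisms
\begin{equation}\label{eq:L}
\Hom_{\C}(X \ot Y, \unit) \simeq \Hom_{\D}(X \bt Y, L), \qquad f \mapsto \widetilde{f},
\end{equation}
and they respect degrees when $X$ and $Y$ are graded. This is the object underlying the canonical algebra of \cite{ENO2}. Tensoring projective resolutions of $X \in \C$ and $Y \in \Ind \C$, we obtain
\begin{equation}\label{eq:ExtL}
\Ext^*_{\D}(X \bt Y, L) \simeq \Ext^*_{\C}(X \ot Y, \unit).
\end{equation}
The twist $L^0$ is $L$ with the first action made trivial. We write $L^{\infty}$ for $L$ with the second action made trivial.

\begin{lemma}\label{lem:L}
\emph{(1)} There are graded isomorphisms
$$L^0 \simeq \bigoplus_S S \bt ({}^*S \ot I), \qquad L^{\infty} \simeq \bigoplus_S (P \ot S)^* \bt S .$$
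In particular, $L$ lives in degrees $-d, \dots, 0$.

\emph{(2)} There is a graded isomorphism $\alpha \colon L \to L^{**}$ with $\Tr_t(\alpha) = \dim \F \cdot b(t)$.
\end{lemma}

\begin{proof}
Since $P \ot S$ is the free module on $S$, we have
\begin{align*}
\Hom_{\F \bt \C}(S \bt Y, L^0) &\simeq \Hom_{\D}((P \ot S) \bt Y, L) \\
&\simeq \Hom_{\C}(P \ot S \ot Y, \unit) \simeq \Hom_{\C}(Y, {}^*S \ot I),
\end{align*}
naturally in $Y$ and compatibly with gradings. This gives the first isomorphism in (1), and the second is proved in the same way.

The double dual is a tensor autoequivalence that respects gradings. By \eqref{eq:L} and Yoneda's lemma, there is a graded isomorphism $\alpha \colon L \to L^{**}$ such that
$$\alpha \circ \widetilde{f^{**}} = (\widetilde{f}\,)^{**}$$
for all $f \colon X \ot Y \to \unit$. We compute $\alpha$ on $L_0 = \bigoplus_S S^* \bt S$, where the inclusion of $S^* \bt S$ is $\widetilde{\mathrm{ev}_S}$. Choose an isomorphism $a \colon S \to S^{**}$, and put $c = (a^{-1})^* \bt a$. We have $(\mathrm{ev}_S)^{**} = \mathrm{ev}_{S^{**}}$ and
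$$\mathrm{ev}_{S^{**}} \circ \left( (a^{-1})^* \ot a \right) = \mathrm{ev}_S .$$
Consequently,
$$\alpha \circ \widetilde{\mathrm{ev}_S} = \alpha \circ \widetilde{(\mathrm{ev}_S)^{**}} \circ c = (\widetilde{\mathrm{ev}_S})^{**} \circ c .$$
Thus $\alpha$ restricts to $c$ on $S^* \bt S$, and $\Tr(\alpha_0) = \sum_S |S|^2 = \dim \F$.

Now $\F \bt \C$ is the category of modules over $\unit \bt B$ in the fusion category $\F \bt \F$, and its trace polynomial is again $b(t)$. By (1) we have $L^0 \simeq L_0 \ot (\unit \bt I)$. So (2) follows from Lemma \ref{lem:free}(1), applied to $\alpha \colon L^0 \to (L^0)^{**}$.
\end{proof}

We now assemble the twists of $L$. On $L \ot_k k[s]$, let the first copy of $B_j$ act by its action on $L$ followed by multiplication by $s^j$, and let the second copy act by its action on $L$. Placing $L_i s^a$ in bidegree $(a, i-a)$, we obtain a bigraded module. For $m \ge d$, the subobject
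$$\Delta_m = \bigoplus_{i=-d}^{0} \ \bigoplus_{a=0}^{m+i} L_i s^a$$
is the part where the second degree is at least $-m$. It is therefore a bigraded submodule, and it has finite length. We fix $m$ and put $\Delta = \Delta_m$ and $\Delta' = \Delta_{m+1}$. Let
$$\iota, \sigma \colon \Delta \to \Delta'$$
be the inclusion and the multiplication by $s$. These morphisms have bidegrees $(0,0)$ and $(1,-1)$.

\begin{proposition}\label{prop:Delta}
\emph{(1)} For every $\lambda \in k$ there are exact sequences in $\D$
$$0 \to \Delta \xrightarrow{\sigma - \lambda \iota} \Delta' \to L^{\lambda} \to 0, \qquad 0 \to \Delta \xrightarrow{\iota} \Delta' \to L^{\infty} \to 0 .$$

\emph{(2)} There is a bigraded isomorphism $\delta \colon \Delta \to \Delta^{**}$ with $\Tr(\delta) = - \dim \F \cdot b'(1)$. In particular, if $b'(1) \neq 0$, then $\unit$ is a bigraded direct summand of $\Delta \ot \Delta^*$.
\end{proposition}

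\begin{proof}
Evaluation at $s = \lambda$ is a morphism $\Delta' \to L^{\lambda}$ in $\D$. Multiplication by $s - \lambda$ maps the polynomials of degree at most $m+i$ bijectively onto those of degree at most $m+i+1$ that vanish at $\lambda$. This gives the first sequence. The cokernel of $\iota$ is $\bigoplus_i L_i s^{m+i+1}$. On it, the first action is that of $L$ and the second is trivial. This gives the second sequence.

Let $\delta$ be given by $\alpha_i$ on each summand $L_i s^a$. To see that it is a morphism in $\D$, choose a finite set $N \subseteq k$ with more than $m$ elements. Evaluation embeds $\Delta$ in $\bigoplus_{\lambda \in N} L^{\lambda}$, with image $\bigoplus_i L_i \ot_k W_i$ for certain subspaces $W_i \subseteq k^N$. By Remark \ref{rem:basic}(3), the map $\alpha$ is a morphism $L^{\lambda} \to (L^{\lambda})^{**}$ for every $\lambda$, and $\delta$ is the restriction of the direct sum of these morphisms. Finally, Lemma \ref{lem:L}(2) gives
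$$\Tr(\delta) = \sum_{i=0}^d (m-i+1) \Tr(\alpha_{-i}) = \dim \F \cdot \left( (m+1) b(1) - b'(1) \right),$$
and $b(1) = 0$.
\end{proof}

This is all that the first main result requires.

\begin{theorem}\label{thm:criterion}
The following are equivalent:
\begin{itemize}
\item[(1)] $\C$ has complexity one;
\item[(2)] $\unit$ is periodic;
\item[(3)] $b'(1) \neq 0$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (2) clearly implies (1), and it implies (3) by Proposition \ref{prop:simplezero}. Consider the following consequence of (1):
\begin{itemize}
\item[($\dagger$)] there is an infinite set of integers $j \ge 0$ on which the length of $\Omega^j(\unit)$ is bounded.
\end{itemize}
We first show that ($\dagger$) implies (2). Since $k$ has characteristic zero, \cite[Theorem 4.4.1]{EGNO} gives
$$\Ext^1_{\C}(\Omega^j(\unit), \Omega^j(\unit)) \simeq \Ext^1_{\C}(\unit,\unit) = 0 .$$
By Voigt's lemma \cite{Ga}, a module without self-extensions has an open orbit in its module variety. So there are only finitely many such modules of each dimension, up to isomorphism. Thus ($\dagger$) gives $\Omega^j(\unit) \simeq \Omega^{j'}(\unit)$ for some $j < j'$, and then $\Omega^{j'-j}(\unit) \simeq \unit$.

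It remains to show that (3) implies ($\dagger$). Let $T$ be the acyclic complex obtained by splicing the minimal graded projective and injective resolutions of $\unit$. For each $a \in \mathbb{Z}$, the terms of $T$ have, in total, a finite number $c_a$ of indecomposable summands generated in degree $a$. The dual complex $T^*$ is isomorphic to $T$ after reindexing, and the dual of an indecomposable projective generated in degree $a$ is generated in degree $-a-d$. Hence
\begin{equation}\label{eq:symmetry}
c_a = c_{-a-d} .
\end{equation}

For a graded object $X \in \C$, the degree zero morphisms from $T$ to $X$ form a finite dimensional complex. Let $e(X)$ be the total dimension of its cohomology. It is zero if $X$ is projective. With $G = \bigoplus_S S$, minimality of $T$ gives $e(G(a)) = c_a$. For a bigraded object $M \in \D$, define $e(M)$ in the same way, using the morphisms of bidegree $(0,0)$ from $T \bt T$ to $M$. Then $e(X \bt Y) = e(X) e(Y)$, and short exact sequences give long exact sequences in cohomology.

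Put $Z_a = G(a) \bt G(-a-d)$. By Proposition \ref{prop:Delta}(1) and Lemma \ref{lem:L}(1), there are bigraded monomorphisms
$$\Delta \xrightarrow{\iota} \Delta' \xleftarrow{\sigma} \Delta(1,-1)$$
whose cokernels are direct sums of objects $X \bt Y$ with $X$ or $Y$ projective. If $K$ is one of these cokernels, then a bigraded composition series of $\Delta^*$ filters $Z_a \ot K \ot \Delta^*$ by objects of the same kind. Thus $e(Z_a \ot K \ot \Delta^*) = 0$, and it follows that
$$e(Z_a \ot \Delta \ot \Delta^*) = e(Z_a \ot \Delta' \ot \Delta^*) = e(Z_{a+1} \ot \Delta \ot \Delta^*) .$$
If (3) holds, then $Z_a$ is a direct summand of $Z_a \ot \Delta \ot \Delta^*$, by Proposition \ref{prop:Delta}(2). Using \eqref{eq:symmetry}, we obtain
$$c_a^2 = e(Z_a) \le e(Z_0 \ot \Delta \ot \Delta^*)$$
for all $a$. So the numbers $c_a$ are bounded by some constant $c$.

The $j$th term of the minimal graded projective resolution of $\unit$ is generated in degrees between $0$ and $jd$. Therefore the terms with $0 \le j \le r$ have at most $c(rd+1)$ indecomposable summands altogether. It follows that infinitely many terms have at most $2cd$ summands, and ($\dagger$) holds.
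\end{proof}

\section{Thick ideals}\label{sec:ideals}

In this section we assume that $\C$ has complexity one. By Theorem \ref{thm:criterion}, we may choose an even integer $n > 0$ and an element $\zeta \in \Coh^n(\C)$ represented by an isomorphism $\Omega^n(\unit) \to \unit$. For $X \in \C$, the morphism $\zeta \ot X$ is invertible in $\stC$, so it induces bijections
\begin{equation}\label{eq:periodic}
\Ext^j(Y,X) \to \Ext^{j+n}(Y,X) \qquad (j \ge 1, \ Y \in \Ind \C).
\end{equation}
In particular, $\Ext^*_{\C}(Y,X)$ is a finitely generated $k[\zeta]$-module when $Y \in \C$.

The main step is a tensor product property up to finitely many twists. We need it with one factor of possibly infinite length.

\begin{proposition}\label{prop:twists}
There is a finite set $\Sigma \subseteq k^{\times}$ with the following property: if $X \in \C$ and $Y \in \Ind \C$ are not projective, then $X^{\lambda} \ot U \ot Y$ is not projective for some $\lambda \in \Sigma$ and $U \in \C$.
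\end{proposition}

\begin{proof}
Put $\zeta_1 = \zeta \bt 1$ and $\zeta_2 = 1 \bt \zeta$. Let $A = k[\zeta_1^{\pm 1}, \zeta_2^{\pm 1}]$, whose degree zero part is $k[u^{\pm 1}]$ with $u = \zeta_1/\zeta_2$. For $M \in \Ind \D$ and $M' \in \D$, consider the graded $A$-module
$$E(M,M') = \Ext^*(M,M')[\zeta_1^{-1}, \zeta_2^{-1}],$$
where $\zeta_i$ acts through $\zeta_i \ot M'$. As $n$ is even, this action commutes with Yoneda composition by extensions in $\D$; see \cite[Corollary 2.3]{BPW}.

If $M' = X' \bt Y'$ with $X'$ or $Y'$ projective, then $\zeta_1 \ot M'$ or $\zeta_2 \ot M'$ is zero, and so $E(M,M') = 0$. By Lemma \ref{lem:L}(1) and Proposition \ref{prop:Delta}(1), both $\iota$ and $\sigma$ induce bijections $E(M,\Delta) \to E(M,\Delta')$ for every $M$. Hence there is a unit $\tau$ in the ring $R = E^0(\Delta,\Delta)$ with $\iota \circ \tau = \sigma$. Since $\sigma - \mu \iota = \iota \circ (\tau - \mu)$ for $\mu \in k$, the same proposition shows that
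\begin{equation}\label{eq:bijective}
E(M, L^{\mu}) = 0 \quad \Longrightarrow \quad \tau - \mu \text{ acts bijectively on } E(M,\Delta).
\end{equation}

The $A$-module $E(\Delta,\Delta)$ is finitely generated, by the K\"unneth formula for simple objects and induction on length. So $R/(u-1)R$ is finite dimensional. As $\tau$ is a unit, there is a monic polynomial $f$ with $f(0) \neq 0$ and
$$f(\tau) \in (u-1)R .$$
Let $\Sigma$ be the set of inverses of the roots of $f$.

Suppose that $X$ and $Y$ are not projective, but that $X^{\lambda} \ot U \ot Y$ is projective for all $\lambda \in \Sigma$ and $U \in \C$. The last condition persists if we tensor $X$ or $Y$ on the right with an object of $\C$. Every $\Lambda$-module has a projective cover, so there is a simple object $S$ with
$$\Ext^1(Y \ot {}^*S, \unit) \simeq \Ext^1(Y,S) \neq 0,$$
and similarly for $X$. We may therefore assume that $\Ext^1(X,\unit)$ and $\Ext^1(Y,\unit)$ are both nonzero.

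Let $M = (X \bt Y) \ot \Delta$. It has a finite filtration with quotients $(X \ot S) \bt (Y \ot S')$, where $S$ and $S'$ are simple. For $\lambda \in \Sigma$, twisting and \eqref{eq:ExtL} give
$$\Ext^j \left( (X \ot S) \bt (Y \ot S'), L^{1/\lambda} \right) \simeq \Ext^j (X^{\lambda} \ot S \ot Y \ot S', \unit),$$
which is zero for $j \ge 1$. Thus $E(M,L^{\mu}) = 0$ for every root $\mu$ of $f$. By \eqref{eq:bijective}, the element $f(\tau)$ acts bijectively on $E(M,\Delta)$. Consequently, $u-1$ acts surjectively on this module.

On the other hand, there is an isomorphism of $A$-modules
$$E(M,\Delta) \simeq E(X \bt Y, \Delta \ot \Delta^*).$$
By Theorem \ref{thm:criterion} and Proposition \ref{prop:Delta}(2), the right hand side has the direct summand
$$E(X \bt Y, \unit) \simeq \Ext^*(X,\unit)[\zeta^{-1}] \ot_k \Ext^*(Y,\unit)[\zeta^{-1}].$$
The K\"unneth formula applies here because $X$ has finite length. Each of the two factors is a graded module over $k[\zeta^{\pm 1}]$, hence free, and each is nonzero by \eqref{eq:periodic}. So this summand is a nonzero free $A$-module, on which $u-1$ does not act surjectively. This is a contradiction.
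\end{proof}

We now remove the twists, and obtain the second main result.

\begin{theorem}\label{thm:ideals}
If $\C$ has complexity one, then the only thick ideals of $\stC$ are $0$ and $\stC$.
\end{theorem}

\begin{proof}
Thick ideals are closed under duals, since $X^*$ is a summand of $X^* \ot X \ot X^*$. A thick ideal is proper if and only if it does not contain $\unit$, so Zorn's lemma provides a maximal proper thick ideal $\M$.

We use Rickard's idempotent objects \cite{Ri}. The stable category of $\Ind \C$ is compactly generated by $\stC$. By Bousfield localization \cite{Ne}, it contains a triangle
$$Y' \to \unit \to Y \to \Omega^{-1}(Y')$$
in which $Y'$ belongs to the localizing subcategory generated by $\M$, and $\stHom(\M,Y) = 0$. The compact objects of that localizing subcategory lie in $\M$. Since $\unit \notin \M$, the object $Y$ is not projective. For $X \in \M$ and $Z \in \C$, we have
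$$\stHom(Z, X \ot Y) \simeq \stHom(X^* \ot Z, Y) = 0,$$
and so $X \ot Y$ is projective.

By Proposition \ref{prop:twists}, an object $X \in \C$ with $X^{\lambda} \in \M$ for all $\lambda \in \Sigma$ must therefore be projective. Each class $\{ X \mid X^{\lambda} \in \M \}$ is a maximal thick ideal. Hence we can write
$$0 = \M_1 \cap \cdots \cap \M_r$$
with all $\M_i$ maximal, and we do so with $r$ as small as possible.

Suppose that $r \ge 2$, and put $\J = \M_2 \cap \cdots \cap \M_r$. This ideal is nonzero and proper. For $X \in \J$ and $X' \in \M_1$, the objects $X' \ot X^*$ and $X \ot X'^*$ lie in $\J \cap \M_1 = 0$. So there are no nonzero morphisms between $\J$ and $\M_1$ in either direction. It follows that the direct sums $X \oplus X'$ form a thick ideal. It strictly contains $\M_1$, and so it contains $\unit$. But $\unit$ is indecomposable, so it lies in $\J$ or in $\M_1$, a contradiction. Thus $r = 1$, and the zero ideal is maximal.
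\end{proof}

\begin{corollary}\label{cor:NVY}
If $\C$ has complexity one, then the following hold.

\emph{(1)} If $X,Y \in \C$ are not projective, then $X \ot S \ot Y$ is not projective for some simple object $S$.

\emph{(2)} The conjecture of Nakano, Vashaw and Yakimov holds for $\C$.
\end{corollary}

\begin{proof}
For (1), fix $Y$. The objects $X$ such that $X \ot U \ot Y$ is projective for all $U \in \C$ form a proper thick ideal, which is zero by Theorem \ref{thm:ideals}. By induction on length, it is enough to test simple objects $U$.

For (2), the theorem shows that $\Spc \stC$ consists of the zero ideal alone. We next show that a power of $\zeta$ lies in $\mathrm{C}^{\bullet}$. No simple object $S$ is projective, because $\unit$ is a summand of the semisimple object $S \ot S^*$. So $\Ext^n_{\C}(S,S)$ is one-dimensional, and $S \ot \zeta = \gamma_S (\zeta \ot S)$ for some $\gamma_S \in k^{\times}$. If $S''$ is a simple summand of $S \ot S'$, then $\gamma_{S''} = \gamma_S \gamma_{S'}$. The scalars $\gamma_S$ thus form a finite set closed under multiplication, so they are roots of unity. Hence $\zeta^r \in \mathrm{C}^{\bullet}$ for some $r \ge 1$.

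Now let $\eta \in \mathrm{C}^{\bullet}$ be homogeneous of degree $j > 0$. Then $\eta^{nr}$ is a scalar multiple of $\zeta^{jr}$. So either $\eta$ is nilpotent, or it is invertible in $\stC$ and lies in the same prime ideals as $\zeta^r$. It follows that the nilradical is the only point of $\Proj \mathrm{C}^{\bullet}$, and that it equals $\rho(0)$.
\end{proof}

\section{Hopf algebras and quantum symmetric algebras}\label{sec:examples}

Let $H = \bigoplus_{i \ge 0} H_i$ be a finite dimensional graded Hopf algebra over $k$, with antipode $\mathsf{S}$ and with $H_0$ semisimple. By \cite{Ra2}, it is the bosonization of a connected graded Hopf algebra $B$ in the category of Yetter--Drinfeld modules over $H_0$. If $H \neq H_0$, then its category of finite dimensional modules is therefore of the kind we have been studying.

\begin{corollary}\label{cor:hopf}
For $H$ as above, the following are equivalent:
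\begin{itemize}
\item[(1)] $H$ has complexity one;
\item[(2)] $H^*$ has complexity one;
\item[(3)] $\sum_i i \Tr(\mathsf{S}^2|_{H_i}) \neq 0$.
\end{itemize}
When they hold, the conjecture of Nakano, Vashaw and Yakimov is true for both $H$ and $H^*$.
\end{corollary}

\begin{proof}
By \cite{LR1,LR2}, the algebra $H_0^*$ is semisimple, and $\mathsf{S}^2$ is the identity on $H_0$. If $H = H_0$, then all three conditions fail, so suppose that $H \neq H_0$.

For an $H$-module $X$, a morphism $X \to X^{**}$ is a linear endomorphism $a$ of $X$ with $a(hx) = \mathsf{S}^2(h) a(x)$, and $\Tr(a)$ is its ordinary trace. Let $J = H^*$, with action $(h\varphi)(x) = \varphi(xh)$ and with $J_{-i} = H_i^*$. This module is injective with socle $J_0$, so $J \simeq J_0 \ot I$. The map $\varphi \mapsto \varphi \circ \mathsf{S}^{-2}$ is a graded morphism $J \to J^{**}$, and Lemma \ref{lem:free}(1) gives
$$\sum_i \Tr(\mathsf{S}^{-2}|_{H_i}) \, t^i = \dim_k H_0 \cdot b(t).$$
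The antipode has finite order \cite{Ra1}, so the sum in (3) is a Galois conjugate of $\dim_k H_0 \cdot b'(1)$. By Theorem \ref{thm:criterion}, conditions (1) and (3) are equivalent. The graded Hopf algebra $H^*$ satisfies the same hypotheses as $H$ and has the same traces, so (2) and (3) are equivalent as well. The last statement is Corollary \ref{cor:NVY}.
\end{proof}

For the Taft algebra at a primitive $N$th root of unity $q$, the sum in (3) is $N^2/(q-1)$, up to replacing $q$ by $q^{-1}$. For the bosonization of an exterior algebra on $c$ generators, we have $b(t) = (1-t)^c$.

Taft algebras have finite representation type, whereas finite tensor categories with finitely generated cohomology and complexity at least three are wild \cite{BEPW}. We finish by showing that Theorem \ref{thm:ideals} also covers wild categories. The underlying algebras, and their periodicity, are known from the work of Evans and Pugh \cite{EP}; see \cite{GP} for the analogous construction with $\mathfrak{sl}_2$.

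Let $k = \mathbb{C}$, $\ell \ge 6$ and $q = e^{\pi i/\ell}$. Let $\V$ be the braided fusion category of tilting modules for quantum $\mathfrak{sl}_3$ at $q$, modulo negligible morphisms \cite{BK}, and let $V$ be the standard module. The braiding acts on the quantum exterior square $\bigwedge^2 V$ by a root of unity. We can therefore choose a pointed braided fusion category $\V'$ and an invertible object $\chi \in \V'$ such that, for
$$W = V \bt \chi \in \F = \V \bt \V',$$
the braiding acts by $-1$ on $\bigwedge^2 W$. Here $\bigwedge^j W = \bigwedge^j V \bt \chi^j$. The subobject $\bigwedge^2 W$ of the braided Hopf algebra $T(W)$ is then primitive, so $B = T(W)/(\bigwedge^2 W)$ is a graded Hopf algebra. Let $\C_{\ell}$ be the category of $B$-modules in $\F$.

\begin{proposition}
The category $\C_{\ell}$ is a finite tensor category of complexity one. It is of wild representation type if $\ell \ge 7$.
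\end{proposition}

\begin{proof}
For $n < \ell$, the Hecke algebra acting on $V^{\ot n}$ is semisimple. Hence the quantum symmetric power $S^n V$ is a tilting module, its quadratic presentation splits, and $B_n = S^n V \bt \chi^n$. The quantum dimension of $S^n V$ is $[n+1][n+2]/[2]$. So $B_{\ell-3}$ is invertible, and $B_n = 0$ for $n \ge \ell-2$.

In each degree $0 < n < \ell$, the Koszul complex of the quantum polynomial ring is a bounded exact complex of tilting modules. It is therefore split, and remains exact in $\V$. Thus the complex of projective modules
$$0 \to B \ot {\textstyle\bigwedge^3} W \to B \ot {\textstyle\bigwedge^2} W \to B \ot W \to B \to 0$$
is exact in these degrees. Its only nonzero component of degree at least $\ell$ is the invertible object $B_{\ell-3} \ot \bigwedge^3 W$. This object is consequently $\Omega^4(\unit)$. It has finite order, so $\unit$ is periodic.

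The modules annihilated by $B_{\ge 2}$ are the modules over an algebra with radical square zero, whose quiver has $[W \ot S : S']$ arrows from $S$ to $S'$. The underlying graph of its separated quiver has spectral radius equal to the Frobenius--Perron dimension of $W$, namely $1 + 2\cos(2\pi/\ell)$. For $\ell \ge 7$ this exceeds $2$, so the graph is not a union of Dynkin and Euclidean diagrams. By the separated quiver criterion \cite[Section X.2]{ARS} and the classification of tame quivers, this algebra is wild, and hence so is $\C_{\ell}$.
\end{proof}

\end{document}
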